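\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\title[Log canonical foliations by curves]{Log canonical singularities of foliations by curves in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, Secondary 14B05, 14E30, 32M25.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\bH{\mathbb{H}}
\newcommand\bK{\mathbb{K}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
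\newcommand\bZ{\mathbb{Z}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\fm{\mathfrak{m}}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\ve{\varepsilon}
\newcommand\D{\Delta}
\newcommand\G{\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ini}{in}

\begin{document}

\begin{abstract}
We classify the log canonical foliations of rank one on isolated, numerically $\bQ$-Gorenstein singularities of any dimension. The canonical divisor of the foliation is not assumed to be $\bQ$-Cartier. There are three types: quotients of non-nilpotent vector fields on klt germs, twisted cones, and cusps attached to totally real number fields. For surfaces, this turns the known list of dual graphs into an analytic classification. In particular, every elliptic Gorenstein leaf is a Hilbert modular cusp with a modular foliation. We also show that a log canonical foliation of any rank has a crepant model on a klt variety.
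\end{abstract}

\maketitle

\section*{Introduction}

The canonical divisor of a foliation often fails to be $\bQ$-Cartier on the models that birational geometry produces. This happens already at the cusps of a Hilbert modular surface. One is therefore led to define discrepancies by numerical pullback, and to ask which singularities are log canonical in this sense.

On surfaces, McQuillan classified the canonical foliation singularities in \cite{McQ}. Chen \cite[Theorem 0.1]{Chen} then showed that the minimal resolution of a log canonical one has one of seven types of dual graph. His list was extended to pairs by Liu, Meng and Xie \cite{LMX}, and to the adjoint divisors $K_\sF+\epsilon K_X$ with $\epsilon<1/3$ by Xu \cite{Xu}. These lists describe the exceptional curves and their indices, and they rely on index formulas and on the separatrix theorem for surfaces. In higher dimension, McQuillan and Panazzolo \cite{MP} proved that a vector field is log canonical exactly when it is not nilpotent; see \cite{LF} for an analogue for locally free foliations of higher rank. Their criterion applies only when $K_\sF$ is $\bQ$-Cartier, and it does not say which varieties carry such a vector field.

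Our main result is a necessary and sufficient description of the analytic germ in every dimension. Its two assumptions on $X$ hold for every normal surface germ and for every isolated $\bQ$-Gorenstein singularity. (See Section~\ref{prelim} for the terminology and Section~\ref{classification} for the proof.)

\begin{thm}\label{main}
Let $(X,p)$ be a normal germ of dimension $n\geq2$ such that $X\setminus\{p\}$ is klt and $K_X$ is numerically $\bQ$-Cartier. A foliation $\sF$ of rank one on $(X,p)$ is log canonical if and only if $(X,\sF,p)$ is of one of the following types.
\begin{enumerate}
\item \emph{A klt germ.} $X$ is klt, and on a cyclic quasi-\'etale cover $\sF$ is generated by a vector field which is not nilpotent.
\item \emph{A twisted cone.} There is a projective birational morphism $\pi:(Y,\sG)\to(X,\sF)$ whose exceptional locus is a prime divisor $E=\pi^{-1}(p)$, with $-E$ ample, such that near each point of $E$
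\[(Y,E,\sG)\cong\big(U\times\bD,\ U\times\{0\},\ \langle\partial/\partial x\rangle\big)/\mu_j.\]
Here $U$ is a normal germ, $x$ is the coordinate of the disc $\bD$, and $\mu_j$ acts diagonally, by a faithful character on $\bD$.
\item \emph{A cusp of Hilbert type.} $X$ is log canonical and has a dlt model $\pi:(Y,\sG)\to(X,\sF)$ with exceptional divisor $E=\pi^{-1}(p)$. There are a totally real field $\bK\subset\bR$ of degree $d$ with $2\leq d\leq n$, a lattice $M\subset\bK$, a group $\G\cong\bZ^{d-1}$ of totally positive units preserving $M$, and an unramified $\G$-cover $(\wt Y,\wt E)\to(Y,E)$ such that
\begin{enumerate}
\item the cone complex of $\wt E$ is a regular $\G$-invariant fan subdividing the positive orthant of $\Hom(M,\bR)$;
\item the compact torus $\Hom(M,S^1)$ acts effectively and $\G$-equivariantly on the germ $(\wt Y,\wt E)$;
\item the pullback of $\sG$ is generated by the vector field of this action that corresponds to the inclusion $M\subset\bC$.
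\end{enumerate}
\end{enumerate}
In type (3), $\sF$ is canonical, $K_\sF$ is not $\bQ$-Cartier, and the dual complex of $E$ is homeomorphic to $(S^1)^{d-1}$.
\end{thm}

When $d=n$, type (3) consists of Hilbert modular cusps (Proposition~\ref{hilbert}). For surfaces we obtain the following.

\begin{thm}\label{surfaces}
A germ $(X,\sF,p)$ of a foliated normal surface is log canonical if and only if it is analytically isomorphic to one of the following:
\begin{enumerate}[(a)]
\item the quotient of $(\bC^2,\langle\partial\rangle,0)$ by a finite group acting freely outside $0$, where the generator $\partial$ is not nilpotent;
\item the contraction of the zero section of a negative Seifert disc bundle over a smooth projective curve, foliated by the discs;
\item a Hilbert modular cusp $\bH^2/(N\rtimes\G)\cup\{\infty\}$ with one of its two modular foliations.
\end{enumerate}
The divisor $K_\sF$ is $\bQ$-Cartier in case (a) and is not in case (c). In case (b) it is $\bQ$-Cartier exactly when $X$ is weighted homogeneous and $\sF$ is generated by the Euler field.
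\end{thm}

The transition maps of the bundle in (b) need not be linear. The graphs (1)--(4) of \cite{Chen} belong to (a), the graphs (6) and (7) to (b), and the elliptic Gorenstein leaves to (c). Linearization of disc bundles as in (b) was studied by Camacho, Movasati and Sad \cite{CMS}.

We use neither a resolution nor a minimal model program for $\sF$. They are replaced by the next theorem, which holds for every normal variety and every rank. (See Section~\ref{crepant_sec}.)

\begin{thm}\label{crepant}
Let $\sF$ be a foliation on a normal quasi-projective variety $X$, with $K_\sF$ numerically $\bQ$-Cartier. Let $\pi:(Y,\sG)\to(X,\sF)$ be a dlt model of $X$, and let $\D$ be the sum of its non-invariant exceptional divisors. Then $K_\sG+\D\leq\pi^*K_\sF$. If $\sF$ is log canonical, then equality holds.
\end{thm}

In rank one, this equality produces a torus acting on the normal cones of the exceptional divisors. A convexity argument shows that the cone complex, after passing to a cover, is a single orbit of the induced translations. Dirichlet's unit theorem then gives the field $\bK$.

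Neither assumption on $X$ can be dropped from Theorem~\ref{main} (Remark~\ref{sharp}). Without the assumption on $K_X$, we still prove that each connected component of the dual complex is a point or a torus (Theorem~\ref{complex}). When the non-klt locus has positive dimension, we prove only Theorem~\ref{crepant}.

\section{Preliminaries}\label{prelim}
The ground field is $\bC$. A germ $(X,p)$ is a germ of a normal algebraic variety, and $\fm$ is its maximal ideal. We shrink $X$ freely, also in the Euclidean topology, so that a given projective model of $X$ retracts onto its fibre over $p$. Foliations are algebraic, except that when $X\setminus\{p\}$ is klt we only ask them to be holomorphic near $p$. By \cite{Artin}, this covers all holomorphic foliations on isolated normal analytic singularities.

\subsection{Foliations and numerical pullbacks}
A \emph{foliation} is a nonzero saturated subsheaf $\sF\subset T_X$ closed under the Lie bracket, and $\cO_X(-K_\sF)=\det\sF$. Following \cite{BFFU}, a Weil divisor $B$ is \emph{numerically $\bQ$-Cartier} if it is the pushforward of a $\bQ$-divisor on a resolution which is numerically trivial over $X$. Pulling this divisor back and pushing it forward defines $\pi^*B$ on every model $\pi:Y\to X$. On a surface this is Mumford's pullback, and it always exists.

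Suppose that $K_\sF$ is numerically $\bQ$-Cartier. For a prime divisor $D$ on a model $(Y,\sG)$, put $a(D,\sF)=\ord_D(K_\sG-\pi^*K_\sF)$. Put $\ve(D)=0$ if $D$ is invariant and $\ve(D)=1$ if not. We call $\sF$ \emph{log canonical} (resp.\ \emph{canonical}) if $K_\sF$ is numerically $\bQ$-Cartier and $a(D,\sF)\geq-\ve(D)$ (resp.\ $\geq0$) for all $D$.

\begin{lem}\label{numerical}
Let $B$ be numerically $\bQ$-Cartier on a germ $(X,p)$, and let $\pi:Y\to X$ be a projective model with rational singularities. Then $\pi^*B$ is $\bQ$-Cartier. If $\pi^*B$ is integral, then the divisorial sheaf $\cO_Y(\pi^*B)\otimes\exp(-h)$ is torsion for some $h\in H^1(Y,\cO_Y)$.
\end{lem}
\begin{proof}
On a resolution $Z\to Y$, the pullback of a multiple $kB$ is a line bundle which is numerically trivial on the fibre over $p$. Since $Z$ retracts onto this fibre, its Chern class vanishes after enlarging $k$. So the bundle is $\exp(kh)$ with $h\in H^1(Z,\cO_Z)=H^1(Y,\cO_Y)$. Now push forward to $Y$.
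\end{proof}

A vector field $\partial$ on a germ is \emph{nilpotent} if $\partial(\fm)\subset\fm$ and $\partial$ acts nilpotently on $\fm/\fm^2$.

\begin{thm}[{\cite[Fact I.ii.4]{MP}, \cite[Proposition 3.9]{CS}}]\label{MP}
Let $\partial$ be a vector field on a normal germ, defining the foliation $\sF$ and vanishing on the divisor $B$. Then the pair $(\sF,B)$ is log canonical if and only if $\partial$ is not nilpotent.
\end{thm}

If $K_\sF$ is $\bQ$-Cartier, log canonicity can be tested on its index one cover \cite[Proposition 2.1]{ST}.

\subsection{Dlt models}
Let $(Y,E)$ be dlt with $E=\sum E_i$ reduced. A \emph{stratum} is an irreducible component $W$ of an intersection of some of the $E_i$. It is normal, and $(K_Y+E)|_W=K_W+\D_W$ for a dlt pair $(W,\D_W)$ whose log canonical centres are the smaller strata. Moreover, $E$ is seminormal. (See \cite[Section 4.2]{Kol13}.)

\begin{defn}
A \emph{dlt model} of $X$ is a projective birational morphism $\pi:Y\to X$ with reduced exceptional divisor $E$ such that $(Y,E)$ is $\bQ$-factorial dlt and, for every stratum $W$, the divisor $K_Y+E$ is pseudoeffective on the very general fibres of $W\to\pi(W)$.
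\end{defn}

\begin{prop}
Every normal quasi-projective variety has a dlt model.
\end{prop}
\begin{proof}
Start with a log resolution and its reduced exceptional divisor, and run a minimal model program over $X$ with scaling of an ample divisor $A$. If it stops, we are done. Otherwise the scaling numbers $\lambda_i$ tend to $0$, by \cite[Corollary 1.4.2]{BCHM}. By \cite[Lemma 3.38]{KM}, the number of strata never increases, and it drops whenever a step is not an isomorphism at the generic point of some stratum. Let $(Y,E)$ be a model after the last such step.

Each later model is a minimal model of $K_Y+E+\lambda_iA$. On a common resolution, this divisor is therefore a nef divisor plus an effective divisor which contains the strict transform of no stratum. Restrict to the strata and let $\lambda_i\to0$.
\end{proof}

A \emph{test curve} is a general complete intersection curve in a component of a very general fibre of some $E_i\to\pi(E_i)$.

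\begin{lem}\label{negativity}
Let $B$ be an exceptional $\bQ$-divisor on a dlt model. If $B\cdot C\geq0$ for all test curves $C$, then $B\leq0$.
\end{lem}
\begin{proof}
Write $B=B^+-B^-$ with $B^\pm\geq0$ without common components. Suppose that $B^+\neq0$, and let $k=\dim\pi(B^+)$. Cut $Y$ by $k$ very general hypersurfaces from $X$ and by $n-k-2$ general very ample divisors. On the resulting surface $S$, the divisor $B^+|_S$ is nonzero and consists of test curves, which are contracted. Hence $B\cdot B^+|_S\leq(B^+|_S)^2<0$, a contradiction.
\end{proof}

In particular, $K_Y+E\leq\pi^*K_X$ wherever $K_X$ is numerically $\bQ$-Cartier. If $X\setminus\{p\}$ is klt, it follows that $E\subset\pi^{-1}(p)$.

\subsection{Cone complexes}
For a stratum $W$, let $I_W=\{i\mid W\subset E_i\}$. The cones $\bR_{\geq0}^{I_W}$ glue to the \emph{cone complex} of $E$, from which we always remove the vertex. Its quotient by $\bR_{>0}$ is the \emph{dual complex}. We identify a point of $\bR_{\geq0}^{I_W}$ with the monomial valuation having these weights at the generic point of $W$. Distinct points give distinct valuations.

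\subsection{Pairs with pseudoeffective log canonical divisor}

\begin{thm}[{\cite[Theorem 1.3]{CP}}]\label{CP}
Let $(W,\D_W)$ be a log smooth projective log canonical pair with $K_W+\D_W$ pseudoeffective, and let $\rho$ be an adapted cover. Then $c_1(\mathcal Q)\cdot\rho^*\alpha\geq0$ for every quotient $\mathcal Q$ of a tensor power of $\rho^*\Omega^1(W,\D_W)$ and every movable class $\alpha$.
\end{thm}

The first assertion of the next lemma is well known; compare \cite{Hu}.

\begin{lem}\label{torus}
Let $(W,\D_W)$ be a projective log canonical pair with $K_W+\D_W$ pseudoeffective. A connected linear algebraic group acting faithfully on the pair is a torus. For a nontrivial one-parameter subgroup $\xi$, the points $\lim_{t\to0}\xi(t)w$ with $w$ general are dense in a log canonical centre, and $K_W+\D_W$ has degree zero on the general orbit closure.
\end{lem}
\begin{proof}
Consider a subgroup isomorphic to $(\bC,+)$ or $\bC^*$. Take an equivariant log resolution $(W',\D')$, with $\D'$ the crepant pullback, on which the general orbit closure $C\cong\bP^1$ is the general fibre of a morphism. Then $\D'\cdot C-2=(K_{W'}+\D')\cdot C\geq0$. The divisor $\D'$ is invariant and has coefficients at most $1$. It meets $C$ transversally and only at fixed points. So $C$ has two fixed points, and both lie on components of coefficient $1$. This excludes $(\bC,+)$ and proves all the assertions.
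\end{proof}

\section{Crepant models}\label{crepant_sec}
In this section we restrict the logarithmic tangent sheaf to the exceptional divisors. For vector fields on surfaces, this idea goes back to Wahl \cite{Wahl}.

\begin{proof}[Proof of Theorem~\ref{crepant}]
By Lemma~\ref{negativity}, it suffices to show that $(K_\sG+\D)\cdot C\geq0$ for every test curve $C$. Let $W\subset E_i$ be the component of a fibre that contains $C$, and write $(K_Y+E)|_W=K_W+\D_W$.

Outside a subset of codimension three, which $C$ avoids, $(Y,E)$ is locally the quotient of a normal crossing pair by a finite group acting freely in codimension one. Along $W$ these charts are the orbifold charts of $(W,\D_W)$. In them, the residue sequence of $E_i$ and the differential of $E_i\to\pi(E_i)$ give a filtration of $T_Y(-\log E)|_W$ with three graded pieces: $\cO_W$, the orbifold tangent sheaf $T(W,\D_W)$, and a subsheaf of a trivial bundle.

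Let $r=\rk\sF$. The sheaf $\sG\cap T_Y(-\log E)$ is saturated in $T_Y(-\log E)$ and has determinant $\cO_Y(-K_\sG-\D)$. So this orbifold line bundle maps nontrivially to $\bigwedge^rT_Y(-\log E)|_W$. By the filtration, it maps nontrivially to $\bigwedge^qT(W,\D_W)$ for some $q\geq0$. Dually, outside a subset of codimension two in $W$, we have a nonzero map
\[\Omega^1(W,\D_W)^{\otimes q}\longrightarrow\cO_Y(K_\sG+\D)|_W.\]
If $q=0$, we are done. Otherwise take a log resolution of $(W,\D_W)$, and add its reduced exceptional divisor to the strict transform of $\D_W$. The log canonical divisor stays pseudoeffective, and $C$ is a movable curve disjoint from the exceptional locus. Theorem~\ref{CP}, applied to the quotient defined by the image of the map above, gives $(K_\sG+\D)\cdot C\geq0$.

The coefficient of $E_i$ in $K_\sG+\D-\pi^*K_\sF$ is $a(E_i,\sF)+\ve(E_i)$. This proves the last assertion.
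\end{proof}

\section{The dual complex}
In this section, $X\setminus\{p\}$ is klt, $\sF$ is log canonical of rank one, and $\pi:(Y,\sG)\to(X,\sF)$ is a dlt model. Nothing is assumed about $K_X$. Put $L=\cO_Y(K_\sG+\D)$, so that $L^{-1}=\sG\cap T_Y(-\log E)$. The \emph{normal cone} of a prime $\bQ$-Cartier divisor $D$ is
\[C_D=\Spec_D\bigoplus_{j\geq0}\cO(-jD)/\cO(-(j+1)D).\]
Its grading defines an action of $\bC^*$, which we call \emph{scaling}. For a lattice $M$, put $N=\Hom(M,\bZ)$ and $\bT=\Hom(M,\bC^*)$. If $M$ is a lattice in a totally real field $\bK$, the embeddings $\sigma:\bK\to\bR$ form a basis of $N_\bR$. The \emph{positive orthant} is $\cC=\sum_\sigma\bR_{>0}\,\sigma$.

\begin{thm}\label{complex}
Let $E^0$ be a connected component of $E$. Then $L$ is invertible along $E^0$. There are a totally real field $\bK\subset\bR$ of degree $d\leq n$, a lattice $M\subset\bK$, a group $\G\cong\bZ^{d-1}$ of totally positive units preserving $M$, and an unramified $\G$-cover $\wt E\to E^0$ with the following properties.
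\begin{enumerate}[(a)]
\item The cone complex of $\wt E$ is a regular $\G$-invariant fan subdividing $\cC$. In particular, the dual complex of $E^0$ is homeomorphic to $(S^1)^{d-1}$.
\item $L^{-1}|_{\wt E}$ has a generator $v$ with $\gamma_*v=\gamma v$ for $\gamma\in\G$. For each component $D$ of $\wt E$, the torus $\bT$ acts faithfully on $C_D$, and $v$ induces on $C_D$ the vector field corresponding to $M\subset\bC$. The primitive vector $e_D\in N$ of the ray of $D$ acts by scaling.
\item If $d=1$, then $E^0$ is a non-invariant prime divisor. If $d\geq2$, then all its components are invariant.
\end{enumerate}
\end{thm}

\begin{proof}
The argument has eight steps.
\begin{enumerate}[wide,itemsep=6pt]
\item By Theorem~\ref{crepant} and Lemma~\ref{numerical}, there is a cyclic quasi-\'etale cover $(Y',E')\to(Y,E)$, with group $\mu$, on which $L$ becomes a line bundle $L'$ in the image of $H^1(Y',\cO)$. The pair $(Y',E')$ is dlt, its boundary components are $\bQ$-Cartier, and $K_{Y'}+E'$ is pseudoeffective on all strata.

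Local generators of $L'^{-1}$ are vector fields whose flows preserve $E'$. Hence they preserve every stratum $W$, the divisor $\D_W$, and the normal crossing locus. For each component $D$ of $E'$ they induce a vector field $\delta$ on $C_D$, twisted by $L'|_D$ and invariant under scaling. It is nonzero because $L'^{-1}$ is saturated in $T_{Y'}(-\log E')$.

\item\label{s:torsion} \emph{Claim.} The bundle $L'|_D$ is torsion. On a finite \'etale cover which trivializes it, $\delta$ generates an algebraic torus acting on the normal cone.

Every rational function on a component of $E$ is a ratio of initial forms of two elements of $\cO_{X,p}$ of the same order. Hence $-D|_D$ is big. Fix $j$ such that $jD$ is Cartier and $A=\cO_D(-jD)$ defines a birational map.

Suppose first that $L'|_D$ is trivial. Let $G$ be the smallest algebraic group of automorphisms of the projective completion of $C_D$ whose Lie algebra contains $\delta$. It acts on $H^0(D,A)$ with finite kernel, so it is linear. Its image in $\Aut(D,\D_D)$ is a torus by Lemma~\ref{torus}, and the kernel consists of scalings. So $G$ is a torus. In particular, $\delta$ is not nilpotent on $H^0(D,A)$. The same argument applies on finite \'etale covers.

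Suppose now that $L'|_D\in\Pic^0(D)$ is nontrivial, so that it has no nonzero section. Let $\alpha:D\to Q$ be the Stein factorization of the Albanese morphism, and write $L'|_D=\alpha^*L_Q$. Contracting $\delta$ with a $1$-form from the Albanese variety gives a section of $L'|_D$, which must vanish. Thus $\delta$ is tangent to the fibres of $\alpha$, and it defines an $\cO_Q$-linear map $\alpha_*A\to\alpha_*A\otimes L_Q$. The previous paragraph, applied to a general fibre, shows that this map is not nilpotent. A nonzero coefficient of its characteristic polynomial is a section of some $L_Q^k$ with $k>0$. It is regular in codimension one, hence everywhere. Since $L_Q\equiv0$, the bundle $L_Q^k$ is trivial.

\item\label{s:lattice} Choose $k$ such that $L'^k$ is trivial on every component of $E'$. Call a local generator of $L'^{-1}|_{E'}$ \emph{flat} if its $k$-th power is, on each component, the restriction of a global section. There is a unique flat germ with a given nonzero value at a given point. Indeed, this holds on each component, the germs agree on the intersections because strata are compact, and they glue because $E'$ is seminormal.

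The flat germs form a covering space of $E'$ with an action of $\bC^*\times\mu$. Let $\wt E$ be a connected component lying over $E^0$, and let $\G$ be its stabilizer. Then $\wt E/\G=E^0$, and the components of $\wt E$ are projective. We extend the cover to a neighbourhood. The tautological generator $v$ on $\wt E$ satisfies $\gamma_*v=\chi(\gamma)v$ for a character $\chi:\G\to\bC^*$ with finite kernel.

By step~\ref{s:torsion}, $v$ generates a torus acting on $C_D$ for each component $D$ of $\wt E$. Pairing with $v$ embeds its character group in $\bC$. By Lemma~\ref{torus}, the torus fixes pointwise any minimal stratum $W\subset D$, so it acts faithfully on the normal space of $W$ in $C_D$. Its character group is therefore generated by the residues $(v(x_i)/x_i)|_W$, where $x_i$ is a local equation of the $i$-th component and $i\in I_W$. Two components that meet contain a common minimal stratum. So this group $M\subset\bC$ does not depend on $D$, and the torus is $\bT$.

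We have $\chi(\gamma)M=M$. Hence $\chi(\G)$ consists of units of the number field $\bK=\bQ(\chi(\G))$, and $M_\bQ$ is a nonzero $\bK$-vector space. Let $\Sigma$ be the cone complex of $\wt E$. The group $\G$ acts properly on $\Sigma$, and $\Sigma/\G$ is the cone complex of $E^0$.

\item\label{s:action} \emph{Claim.} There is a continuous, locally free, local action $(\nu,\xi)\mapsto\nu[\xi]$ of $N_\bR$ on $\Sigma$. It satisfies $\gamma(\nu[\xi])=(\gamma\nu)[\gamma\xi]$ and $c(\nu[\xi])=(c\nu)[c\xi]$ for $\gamma\in\G$ and $c>0$.

Let $W$ be a stratum and let $\xi\in N$. By Lemma~\ref{torus}, the limit under $\xi$ of a general point of $W$ is a general point of a stratum $W_\xi\subset W$. Let $r_W(\xi)\in\bZ^{I_{W_\xi}}$ be the vector of weights of $\xi$ on the conormal lines of the components along $W_\xi$. Its entries outside $I_W$ are positive.

Fix a component $D$. Let $\Sigma_D$ be the set of valuations of $\bC(C_D)$ which are monomial for the zero section and the preimages of the other components, where the weight of the zero section may be any real number. This is a finite union of cones, so it is closed under pointwise convergence. We identify the open star of $D$ in $\Sigma$ with the open subset of $\Sigma_D$ on which that weight is positive. The valuations in $\Sigma_D$ are $\bT$-invariant. We twist them in the usual way (see for instance \cite{Li}): for $\xi\in N_\bR$ and rational eigenfunctions $u_m$ of distinct weights $m\in M$, put
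\[\nu[\xi]\Big(\sum u_m\Big)=\min_m\big(\nu(u_m)+\langle\xi,m\rangle\big).\]
This is a continuous free action of $N_\bR$ on the set of invariant valuations.

Let $\xi\in N$ and let $\nu$ lie in the interior of the cone of $W$. At the generic point of $W_\xi$, choose equations of the boundary components which are eigenfunctions of $\xi$. Since $\xi$ fixes $W_\xi$ pointwise, every vertex $b$ of the Newton polyhedron of an eigenfunction of $\xi$-weight $l$ satisfies $\langle r_W(\xi),b\rangle=l$. Therefore
\begin{equation}\label{ray}
\nu[s\xi]=\nu+s\,r_W(\xi)\qquad\text{for }0\leq s\ll1,
\end{equation}
where the sum is taken in the cone of $W_\xi$. As $\Sigma_D$ is closed, it is stable under all $s\xi$ with $s\geq0$, and hence under $N_\bR$. This gives a local action on each open star. The right side of \eqref{ray} does not depend on $D$. So on overlaps these actions agree in rational directions, and by continuity they agree. The two equivariance properties follow from the construction.

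\item\label{s:concave} Call a path of the form $s\mapsto\nu[s\xi]$, continued from star to star, a \emph{trajectory}. Let $\Omega_\nu$ be the open, star-shaped set of those $\xi$ for which it is defined on $[0,1]$. The map $\Omega_\nu\to\Sigma$, $\xi\mapsto\nu[\xi]$, sends segments to trajectories. Put $g(\nu)=\nu(\fm)>0$.

\emph{Claim.} For $0\neq f\in\cO_{X,p}$, the function $\nu\mapsto\nu(f)$ is concave along trajectories, and so is $g$. The set $\Omega_\nu$ is convex and contains no line. If $\xi\in\partial\Omega_\nu$, then $g(\nu[s\xi])\to0$ as $s\to1$.

Let $\nu$ lie in the interior of the cone of $W$. The initial form $\ini_\nu f$ is a regular function on the normal bundle of $W$ over the normal crossing locus, and $\bT$ acts on this bundle. Let $S\subset M$ be the finite set of weights occurring in $\ini_\nu f$. By \eqref{ray}, for $\xi\in N$ and $s$ near $0$, of either sign,
\begin{equation}\label{slope}
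\nu[s\xi](f)=\nu(f)+\min_{m\in S}\langle s\xi,m\rangle.
\end{equation}
This gives concavity in rational directions, and by continuity in all directions.

We next note a convergence criterion.
\begin{quote}
$(\dagger)$ A path in $\Sigma$ converges if, along it, $g$ stays between two positive constants and each $\nu(f)$ has a limit.
\end{quote}
Indeed, its image in $\Sigma/\G$ stays in a compact set and has only one accumulation point, and $\G$ acts properly. By $(\dagger)$ and concavity, a trajectory on a bounded interval can be continued unless $g\to0$.

Let $\xi_0,\xi_1\in\Omega_\nu$, and let $\Theta$ be the convex hull of $0,\xi_0,\xi_1$. If $t\leq1$ and $t\Theta\subset\Omega_\nu$, concavity bounds $g$ on $t\Theta$ from below by $\min\{g(\nu),g(\nu[\xi_0]),g(\nu[\xi_1])\}$. So the set of such $t$ is closed as well as open in $[0,1]$. Hence $\Omega_\nu$ is convex. Finally, along a trajectory defined on all of $\bR$, each $\nu(f)$ is concave and nonnegative, hence constant. The trajectory is then constant, so its direction is zero.

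\item\label{s:radial} \emph{Claim.} For every $\nu\in\Sigma$ there is $e(\nu)\in N_\bR$ such that $\nu[s\,e(\nu)]=(1+s)\nu$ for all $s>-1$.

Choose a $\bK$-basis of $M_\bQ$, and let $P$ be the norm from $\bK$ to $\bQ$ of the first coordinate. This is a nonconstant homogeneous polynomial on $M_\bR$, and $|P|$ is $\G$-invariant. Put $g_\nu(\xi)=g(\nu[\xi])$. As $\nu$ varies in a compact set, the concave function $g_\nu$ is positive on a fixed ball around $0$ and $g_\nu(0)$ is bounded. So its supergradients at $0$ are bounded. They do not change when $\nu$ is rescaled, and $\G\times\bR_{>0}$ acts cocompactly on $\Sigma$. Hence there is a constant $R$ such that $|P(\theta)|\leq R$ for every supergradient $\theta$ of every $g_\nu$ at every point of $\Omega_\nu$.

Fix $\nu$. Since $\Omega_\nu$ contains no line, there is a nonempty open set of $\ell\in M_\bR$ satisfying $\ell(\xi)\geq c|\xi|-c'$ on $\Omega_\nu$ for some $c,c'>0$. Choose such an $\ell$ with $P(\ell)\neq0$, and let $\theta=t\ell$ with $t\gg0$. Then $|P(\theta)|>R$, and $g_\nu-\theta$ tends to $-\infty$ at infinity. By step~\ref{s:concave}, the upper semicontinuous extension of the concave function $g_\nu$ is zero on $\partial\Omega_\nu$. So $g_\nu-\theta$ attains its maximum on $\overline{\Omega}_\nu$ at some point $\xi_*$. As $\theta$ is not a supergradient at any interior point, $\xi_*\in\partial\Omega_\nu$. Thus
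\[g_\nu(\xi)\leq\theta(\xi-\xi_*)\qquad\text{for all }\xi\in\Omega_\nu.\]

For $0<s\leq1$, put $\nu_s=s^{-1}\big(\nu[(1-s)\xi_*]\big)$. The last inequality gives $g(\nu_s)\leq-\theta(\xi_*)$. The function $s\mapsto s\,\nu_s(f)$ is concave and nonnegative, so $\nu_s(f)$ is non-increasing in $s$. In particular $g(\nu_s)\geq g(\nu)$. By $(\dagger)$, $\nu_s$ converges to some $\nu_0\in\Sigma$ as $s\to0$.

Choose an open star containing $\nu_0$, and let $u_m$ be an eigenfunction on the corresponding normal cone. For small $s$, the function $s\,\nu_s(u_m)$ is affine with slope $-\langle\xi_*,m\rangle$, and it tends to $0$ with $s$. Therefore $\nu_s(u_m)=-\langle\xi_*,m\rangle$. It follows that $\nu_s=\nu_0$ for small $s$, and that $s\mapsto s\nu_0$, $s>0$, is a trajectory in the direction $-\xi_*$. By uniqueness of trajectories, $\nu=\nu_0$. We take $e(\nu)=-\xi_*$.

\item\label{s:fan} \emph{Claim.} The map $e$ identifies $\Sigma$ with a regular fan subdividing an open convex cone $\cC'\subset N_\bR$ which contains no line.

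In any open star, step~\ref{s:radial} says that
\begin{equation}\label{weight}
\nu(u_m)=\langle e(\nu),m\rangle\qquad\text{for all eigenfunctions }u_m.
\end{equation}
So $e$ is continuous, homogeneous, $\G$-equivariant and injective on open stars, and $e(\nu[\xi])=e(\nu)+\xi$. Hence $e$ is a local homeomorphism, and $e(\nu)+\xi\mapsto\nu[\xi]$ is a section of $e$ over $e(\nu)+\Omega_\nu$. The image of this section is open. It is also closed, since $g>0$ on $\Sigma$ while $g_\nu$ tends to $0$ at $\partial\Omega_\nu$. As $\Sigma$ is connected, $e$ is a homeomorphism onto $\cC'=e(\nu)+\Omega_\nu$.

Let $W$ be a minimal stratum, with residues $\lambda_i$ for $i\in I_W$. By \eqref{weight}, the $i$-th coordinate of a point $\nu$ of its cone is $\langle e(\nu),\lambda_i\rangle$. So the $\lambda_i$ are linearly independent. They generate $M$ by step~\ref{s:lattice}. Thus $e$ maps the cone linearly onto a regular cone, and $\rk M=|I_W|\leq n$. Taking $\nu=\ord_D$ in \eqref{weight} shows that $e_D$ acts by scaling.

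\item The abelian group $\G$ acts properly and cocompactly on $\cC'/\bR_{>0}\cong\bR^{\rk M-1}$. So it is finitely generated of rank $\rk M-1$. Let $\bK$ have degree $d$, with $r_1$ real and $r_2$ complex places. Dirichlet's unit theorem gives
\[d-1\leq\rk M-1=\rk\chi(\G)\leq r_1+r_2-1\leq d-1.\]
Hence $\bK$ is totally real, $\dim_\bK M_\bQ=1$, and $\chi(\G)$ has finite index in the unit group. After rescaling $v$, we have $M\subset\bK$.

For each $\sigma$, some totally positive element of $\chi(\G)$ is larger at $\sigma$ than at all other embeddings. Applying its powers to a point $\sum y_\sigma\sigma$ of $\cC'$, we get $y_\sigma\sigma\in\overline{\cC'}$. Since there are no lines, $\cC'$ is an orthant. Multiplying $v$ by an element of $\bK$ with suitable signs, we get $\cC'=\cC$. The group $\chi(\G)$ preserves $\cC$, so it is totally positive and hence torsion free.

If an element of $\mu$ fixes a point of $E'$ over $E^0$ and acts by $\zeta$ on the fibre of $L'^{-1}$, then its product with $\zeta^{-1}\in\bC^*$ belongs to $\G$. So $\zeta\in\chi(\G)$, and $\zeta=1$. Thus $L$ is invertible along $E^0$ and torsion on each component. We may therefore repeat the argument from step~\ref{s:lattice} with $Y'=Y$. Then $\chi$ is injective, and (a) and (b) follow.

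Finally, $D$ is invariant if and only if $v$ induces a nonzero vector field on $D$. This happens if and only if $\bT$ is larger than the scaling group, that is, if $d\geq2$. If $d=1$, the fan is a single ray. This proves (c).\qedhere
\end{enumerate}
\end{proof}

\section{Classification}\label{classification}
Theorem~\ref{complex} describes $\sG$ to first order along $E$. We now pass to the analytic germ.

\begin{proof}[Proof of Theorem~\ref{main}]
The first step shows that the three types are log canonical. The remaining steps prove the converse.
\begin{enumerate}[wide,itemsep=6pt]
\item Type (1) is log canonical by Theorem~\ref{MP}. In type (2), the fields $x\,\partial/\partial x$ descend to local generators of $\cO_Y(-K_\sG-E)$. They are not nilpotent, and they have residue $1$, so they trivialize this bundle on $E$. Hence $K_\sG+E=\pi^*K_\sF$, and Theorem~\ref{MP} applies.

In type (3), the generator $v$ satisfies $\gamma_*v=\gamma v$. So $\cO_Y(K_\sG)$ is a flat line bundle, and $K_\sG=\pi^*K_\sF$. A zero of $v$ is a fixed point of the torus, and there the eigenvalues of $v$ generate $M$. So $\sF$ is log canonical. A divisor $D$ with negative discrepancy would be non-invariant with $a(D,\sF)=-1$. Then $v$ would vanish along $D$ with a nonzero residue $c$, and every eigenfunction $u$ at a point of the centre of $D$ would have eigenvalue $c\ord_Du$. This is impossible because $d\geq2$. So $\sF$ is canonical. If $kK_\sF$ were Cartier for some $k>0$, then $v^{\otimes k}$ and a $\G$-invariant generator would have constant ratio on $\wt E$, whose components are compact. This is absurd.

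\item From now on $\sF$ is log canonical. Let $(Y,E)$ be a dlt model. If $E=0$, then $K_Y\equiv0$ over $X$, so $X$ is klt by the basepoint-free theorem. Then $K_\sF$ is $\bQ$-Cartier by Lemma~\ref{numerical}, and Theorem~\ref{MP} gives type (1).

Suppose that $E\neq0$. By Lemma~\ref{negativity}, $K_Y+E=\pi^*K_X+\sum a_iE_i$ with $a_i\leq0$. The non-klt locus of $(Y,\sum(1-a_i)E_i)$ is $E$, so $E$ is connected by \cite[Theorem 5.48]{KM}. We use the notation of Theorem~\ref{complex} and its proof.

\item \emph{Claim.} If $d=1$, then the germ is a twisted cone.

Here $K_Y=\pi^*K_X-bE$ with $b\geq1$. Replace $Y$ by its canonical model over $X$ \cite[Theorem 1.2]{BCHM}. The divisor $E$ is not contracted, for otherwise this model would be $X$ and $E$ would have nonnegative discrepancy. By Lemma~\ref{numerical}, the divisors $E$ and $K_\sG+E=\pi^*K_\sF$ are $\bQ$-Cartier. Now $-E$ is ample, so the exceptional locus is $E=\pi^{-1}(p)$.

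Put $L=\cO_Y(K_\sG+E)$. Near a point of $E$, let $j$ be the Cartier index of $E$, and let $\varphi$ be an equation of $jE$. The map $w\mapsto w(\varphi)/(j\varphi)$ on $L^{-1}$ is a local section $s_\varphi$ of $L$. Sections of $L^{-1}$ vanish along $E$ as vector fields. So, at the general points of $E$, the restriction of $s_\varphi$ is independent of $\varphi$, and it is nonzero. If $k(K_\sG+E)$ is Cartier, the sections $s_\varphi^k|_E$ therefore glue to a nonzero section of a numerically trivial line bundle on $E$. Such a section has no zero. Hence $L^{-1}$ has a local generator $v$ with $v(\varphi)=j\varphi$.

On the index one cover $x=\varphi^{1/j}$, the field $w=v/x$ is regular in codimension one, hence regular, and $w(x)=1$. Its flow identifies the cover with $\{x=0\}\times\bD$, equivariantly for $\mu_j$. This is type (2).

\item We may now assume that $d\geq2$ for every dlt model.

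\emph{Claim.} We have $K_Y+E\equiv0$ over $X$. We can choose $Y$ so that $E=\pi^{-1}(p)$ is the support of an effective Cartier divisor $H$, with $\cO_Y(-H)$ generated by some $f_1,\dots,f_l\in\fm$.

Let $a:\cC\to\bR$ be linear on each cone, with $a(e_D)=a_i$ when $D$ lies over $E_i$. Take a stratum $W$ of $\wt E$ and $\xi\in N$, and let $\phi:\bP^1\to W$ extend $t\mapsto\xi(t)w$ for a general $w$. For each component $D$ we have
\[\deg\phi^*\cO(D)=r_W(\xi)_D+r_W(-\xi)_D,\]
where missing entries are zero. If $D\not\supset W$, this counts the intersections at $0$ and $\infty$. If $D\supset W$, it counts the zeros and poles of the orbit of a normal vector. By Lemma~\ref{torus},
\[0=\deg\phi^*(K_Y+E)=a(r_W(\xi))+a(r_W(-\xi)),\]
where $a$ is extended linearly from the relevant cones. By \eqref{ray}, $a$ is affine along all lines of rational direction. So it is a $\G$-invariant linear form. Since $d\geq2$, it is zero.

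Thus $K_Y\equiv-E$. Let $Y_1$ be a minimal model of $Y$ over $X$, and let $E_1$ be the transform of $E$. The pair $(Y_1,E_1)$ is crepant to $(Y,E)$ and $Y_1$ is klt, so $E_1\neq0$. The divisor $-E_1$ is nef. Hence it is semiample by the basepoint-free theorem, and its support is the whole fibre by \cite[Lemma 3.39]{KM}. A $\bQ$-factorial crepant dlt modification of $(Y_1,E_1)$ \cite[Corollary 1.36]{Kol13} is the required model, with $H$ the pullback of a multiple of $E_1$.

\item \emph{Claim.} $X$ is log canonical, and $v$ extends to a generator of the foliation on the $\G$-cover $\wt Y\to Y$, with $\gamma_*v=\gamma v$.

Since $-E\equiv K_Y$, Kawamata--Viehweg vanishing gives $H^1(Y,\cO_Y(-E))=0$. As $Y$ retracts onto $E$, the exponential sequences show that $\Pic(Y)\to\Pic(E)$ is injective. By Theorem~\ref{complex}(b), $L^{-1}$ agrees on $E$ with the flat bundle defined by the character of $v$. So the two bundles agree on $Y$, and $v$ extends. Likewise, $(K_Y+E)|_E$ is torsion, by abundance for numerically trivial projective semi-log canonical pairs \cite{Gon}. So $K_Y+E$ is torsion, and $X$ is log canonical.

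\item \emph{Claim.} The field $v$ generates an action of $\bT$ on the formal completion of $\wt Y$ along $\wt E$.

For a component $D$ and $k\geq2$, let $D_k$ be the projective scheme defined by $\cO(-kD)$. Its structure sheaf is filtered by the order along $D$. The algebraic subgroup of $\Aut(D_k)$ generated by $v$ is connected and commutative. It acts on the graded sheaf through $\bT$, with unipotent kernel. So it is the product of $\bT$ and a unipotent group. The subgroup $e_D$ of $\bT$ acts with weight $j$ on the $j$-th graded piece, and therefore splits the filtration. This gives the following.
\begin{quote}
$(\ddagger)$ A filtered automorphism or derivation of $\cO_{D_k}$ which commutes with $v$ and is trivial on the graded sheaf is trivial.
\end{quote}
In particular, $v$ generates exactly $\bT$. For a finite union $S$ of components, the structure sheaf of $S_k$ embeds in $\prod_{D\subset S}\cO_{D_k}$. So the group generated by $v$ on $S_k$ is the diagonal $\bT$ in the product. The claim follows.

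Each embedding $\sigma\in N_\bR$ now gives a formal vector field $v_\sigma$ along $\wt E$, with $\gamma_*v_\sigma=\sigma(\gamma)v_\sigma$. These fields commute, and $v$ is one of them.

\item\label{s:lyap} \emph{Claim.} There is a smooth metric on $\cO_Y(H)$ such that, if $\psi$ is the squared norm of the canonical section, the continuous function $v(\log\psi)$ is positive on $\wt E$.

Decompose the restriction of $f_i$ to $\cO(-H)|_{\wt E}$ into weight components $f_{i,m}$. Only finitely many are nonzero on each component $D$. If $f_{i,m}|_D\neq0$, then $m$ is a weight of the initial form of $f_i$ along $D$. For $\xi\in\cC\cap N$, the trajectory from $\ord_D$ in the direction $\xi$ exists for all positive times. Concavity and \eqref{slope} then give $\langle\xi,m\rangle\geq0$. Also $\langle e_D,m\rangle=\ord_Df_i>0$. So $m$ is totally positive.

Let $\varphi$ be a local equation of $H$. The functions $\sum_{i,m}|f_{i,m}/\varphi|^2$ define a $\G$-invariant metric on $\cO(H)|_{\wt E}$. Descend it to $E$ and extend it smoothly to $Y$. On $\wt E$ we get
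\[v(\log\psi)=\frac{\sum m\,|f_{i,m}/\varphi|^2}{\sum|f_{i,m}/\varphi|^2}>0.\]

\item \emph{Claim.} Each $v_\sigma$ converges.

We adapt the wave operator argument of \cite{Nel}. Fix $k\geq2$. By the theorem on formal functions, there is a holomorphic vector field $w$ on $\wt Y$ with $\gamma_*w=\sigma(\gamma)w$ and $w\equiv v_\sigma$ modulo $\cO(-kH)\cdot T_{\wt Y}$. Then $\eta=[v,w]$ is a section of $\cO(-kH)\cdot T_{\wt Y}$. We lift these fields to the cover $\wt Z$ of a functorial resolution $Z\to Y$ \cite{Kol07}, and fix a $\G$-invariant Hermitian metric on $\wt Z$. Choose positive smooth functions $\beta$ and $\beta_\sigma$ on $\wt Z$, independent of $k$, such that $\beta v$ and $\beta_\sigma w$ are $\G$-invariant. Then $\beta\beta_\sigma|\eta|=O(\psi^{k/2})$.

Let $\Phi_t$ be the flow of $-v$ in real time. Let $\Psi_s$ be the flow of the real vector field $-\beta(v+\bar v)$, which descends to $Z$. By step~\ref{s:lyap}, there are $c,\epsilon>0$ such that on $\{\psi\leq\epsilon\}$, which is compact in $Z$, the flow $\Psi_s$ is defined for all $s\geq0$ and $\psi\circ\Psi_s\leq e^{-cs}\psi$. We have $\Psi_s(y)=\Phi_{\tau(s,y)}(y)$ with $\tau(s,y)=\int_0^s\beta(\Psi_uy)\,du$. Put
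\[w_s(y)=(\Phi_t^*w)(y)\big|_{t=\tau(s,y)},\qquad\eta_s(y)=(\Phi_t^*\eta)(y)\big|_{t=\tau(s,y)}.\]
For fixed $t$, the field $\Phi_t^*w$ is holomorphic, and its derivative in $t$ is $-\Phi_t^*\eta$. Hence
\[\frac{\partial w_s}{\partial s}=-(\beta\circ\Psi_s)\,\eta_s,\qquad\bar\partial w_s=-\eta_s\otimes\bar\partial\tau.\]
The quantities $|d\log\beta|$, $|d\log\beta_\sigma|$, $\beta|v|$ and $\beta|\nabla v|$ are $\G$-invariant, so they are bounded on $\{\psi\leq\epsilon\}$. By Gronwall's lemma there is a constant $A$, independent of $k$, such that
\[\beta^{\pm1}\circ\Psi_s,\qquad\beta_\sigma^{-1}\circ\Psi_s,\qquad|d_y\Psi_s|,\qquad|d_y\tau|,\qquad\big|(d_y\Phi_t)^{-1}\big|_{t=\tau(s,y)}\]
are all $O(e^{As})$, locally uniformly in $y$. So both $\partial w_s/\partial s$ and $\bar\partial w_s$ are
\[O\big(\psi(y)^{k/2}\,e^{(4A-kc/2)s}\big).\]

Take $k>8A/c$, and shrink $\epsilon$ if necessary. Then $w_s$ converges locally uniformly to a holomorphic field $w_\infty$, and $w_\infty-w=O(\psi^{k/2})$. The value $w_\infty(y)$ is the limit of $(\Phi_t^*w)(y)$ along the forward orbit of $y$. So $w_\infty$ is invariant under $\Phi_t$, that is, $[v,w_\infty]=0$. It descends to the normal space $\wt Y$. The difference $w_\infty-v_\sigma$ commutes with $v$ and vanishes to order at least two along every component of $\wt E$. By $(\ddagger)$, it is zero.

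\item The commuting holomorphic fields $v_\sigma$ span $N_\bC$ and are tangent to the compact components of $\wt E$. For $\xi\in N$, the time one flow of $2\pi\sqrt{-1}\,\xi$ is the identity on the formal completion, and hence near $\wt E$. So we get an effective, $\G$-equivariant action of $\Hom(M,S^1)$ on $(\wt Y,\wt E)$. Together with Theorem~\ref{complex}(a), this is type (3).\qedhere
\end{enumerate}
\end{proof}

\section{Hilbert modular cusps, Euler fields and surfaces}

\begin{prop}\label{hilbert}
A cusp of Hilbert type with $d=n$ is isomorphic to the germ of $\bH^n/\Lambda\cup\{\infty\}$ at $\infty$, foliated by $\partial/\partial z_1$. Here $\Lambda$ is an extension of $\G$ by $N$ acting by real affine maps $z\mapsto\gamma z+b$. If $n=2$, we can take $\Lambda=N\rtimes\G$ with its standard action.
\end{prop}
\begin{proof}
The torus $\bT/e_D(\bC^*)$ has dimension $n-1$ and acts faithfully on the component $D$ of $\wt E$. So $D$ is toric, and all its orbit closures are strata by Lemma~\ref{torus}. A nonempty closed invariant subset of $\wt E$ therefore contains a stratum of dimension zero. At such a point the pair has normal crossings and the $v_\sigma$ form a frame of $T_{\wt Y}(-\log\wt E)$. Hence both properties hold along all of $\wt E$.

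For $m\in M$, let $\omega_m$ be the logarithmic form with $\omega_m(v_\sigma)=\sigma(m)$. It is closed and has residue $\langle e_D,m\rangle\in\bZ$ along $D$. The strata of $\wt E$ are simply connected and its dual complex is contractible, so $\wt Y$ is simply connected. Thus the $x^m=\exp\int\omega_m$, with a fixed base point, are meromorphic functions. They define a local biholomorphism from $\wt Y$ to the toric variety of the fan, which maps $\wt E$ isomorphically onto the boundary.

This map is equivariant for an action $x\mapsto c(\gamma)\gamma(x)$, where $c:\G\to\bT$ is a cocycle. Since $H^1(\G,N_\bR)=0$, we may assume after a translation that $c$ has values in the compact torus. If $n=2$, then $\G=\langle\gamma\rangle$ and $\gamma-1$ is surjective on $\bT$, so we may assume that $c=1$. Write $x^m=\exp(2\pi\sqrt{-1}\sum_\sigma\sigma(m)z_\sigma)$. We obtain a local biholomorphism from $Y$ to the toroidal resolution of the cusp of $\bH^n/\Lambda$. It is bijective on the compact exceptional divisors, so it is an isomorphism of germs. It takes $v$ to a multiple of $\partial/\partial z_1$, where $z_1$ belongs to the given embedding $\bK\subset\bR$.
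\end{proof}

The next statement needs no assumption on $K_X$.

\begin{prop}\label{euler}
Let $X\setminus\{p\}$ be klt, and let $\sF$ be log canonical of rank one with $K_\sF$ $\bQ$-Cartier. Suppose that $(X,\sF,p)$ is a twisted cone, or that $X$ has no small projective modification with klt singularities. Then $X$ is weighted homogeneous and $\sF$ is generated by the Euler field.
\end{prop}
\begin{proof}
In the second case a dlt model has $E\neq0$. As $L$ is torsion, $\G$ is trivial in Theorem~\ref{complex}, so $d=1$. In both cases, then, some model has a divisor over $p$ along which $L$ is invertible and on whose normal cone a generator of $L^{-1}$ induces the scaling field.

Pass to the index one cover of $K_\sF$. Let $\partial$ generate the foliation there, and let $D$ lie over this divisor. After multiplying $\partial$ by a constant, it acts as multiplication by $j$ on the $j$-th graded piece of the filtration of the local ring by $\ord_D$. So $\exp(2\pi\sqrt{-1}\,\partial)$ is the identity modulo every step of the filtration, and hence is the identity. By Cartan's linearization theorem for the resulting circle action, $\fm$ is generated by eigenfunctions of $\partial$. Their eigenvalues are their orders along $D$, which are positive integers. The Galois group multiplies $\partial$ by a faithful character and preserves these eigenvalues. So the cover is trivial.
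\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Theorem~\ref{main} applies to every normal surface germ. A klt surface germ is a quotient of $(\bC^2,0)$ by a finite group acting freely outside $0$. Log canonicity is unchanged by such a cover, so type (1) is (a) by Theorem~\ref{MP}. In type (2) the germ $U$ is a disc, which gives (b). In type (3) we have $d=n=2$, and Proposition~\ref{hilbert} gives (c). Conversely, the germs in (c) are of type (3), by the resolution in \cite{Hir}. The statements on $K_\sF$ follow from Theorem~\ref{main} and Proposition~\ref{euler}. In case (c), that statement is due to McQuillan \cite[Theorem IV.2.2]{McQ}.
\end{proof}

\begin{rmk}
Twisted cones with $K_\sF$ not $\bQ$-Cartier exist. Let $A$ be an ample line bundle on a curve $B$ with $H^1(B,A)\neq0$. Complete a nontrivial $A$-torsor by a section at infinity, and contract that section. An Euler field tangent to the fibres would linearize the fibration near the section. The linearizing coordinates, taken to second order, would trivialize the torsor.
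\end{rmk}

\begin{rmk}\label{sharp}
Both assumptions on $X$ in Theorem~\ref{main} are needed. First, let $A$ be ample on a curve of positive genus. Contract the zero section of $A^{-1}\oplus A^{-1}$, and take the field $x\,\partial/\partial x+\sqrt2\,y\,\partial/\partial y$ along the fibres. The singularity is isolated and not rational. Second, take the product of a non-klt surface germ with a line, foliated by the lines. Here $K_X$ is numerically $\bQ$-Cartier. In both examples $\sF$ is log canonical, $K_\sF$ is Cartier, $X$ is not klt, and $\sF$ is not generated by an Euler field. By Proposition~\ref{euler}, they belong to none of the three types.
\end{rmk}

\end{document}
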